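# QAOA with far fewer qubits: beating Goemans–Williamson with any fraction of the qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

Lu, Tian and Sun proposed a quantum–classical framework for solving Max-Cut with fewer qubits than vertices. Their guarantee of an advantage over the classical algorithm needs more than 70% of the qubits, together with an oracle whose construction they left open. We give a framework that needs neither. For any weighted $n$-vertex graph and any $k\le n$, it calls the Quantum Approximate Optimization Algorithm (QAOA) at most once, on a $k$-qubit two-body Ising cost, with no ancillas. If QAOA attains a fixed ratio $\alpha>\alpha_{\rm GW}\approx0.878$ on that cost, the overall ratio is at least

$$\alpha_{\rm GW}+\exp\big(-O(\sqrt{\log(2n/k)})\big).$$

The margin is constant for every fixed fraction of the qubits, and it decays more slowly than any power of $k/n$. The proof rests on a structural result: if a simple rounding of the degree-4 sum-of-squares relaxation gains little over Goemans–Williamson, then the graph, after deleting a small fraction of its edge weight, has very few large eigenvalues.

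## 1 Introduction

QAOA [1] is a variational algorithm for combinatorial optimization, and Max-Cut is its standard test problem. The usual circuit spends one qubit per vertex. Since qubits are scarce, it is natural to ask what a $k$-qubit device can guarantee on a graph with $n\gg k$ vertices. The benchmark is the Goemans–Williamson ratio $\alpha_{\rm GW}$ [2]. Beating it by a constant is NP-hard under the Unique Games Conjecture [3], and a recent preprint removes that assumption [4].

Divide-and-conquer methods [5, 6] work with very few qubits, but have no worst-case guarantee above $\alpha_{\rm GW}$. Lu, Tian and Sun [7] run QAOA on $n_0$ vertices and leave the rest to a reversible classical oracle. If QAOA has ratio $\alpha$ and the oracle has ratio $\beta$, they show that the overall ratio $\gamma$ exceeds $\beta$ when

$$\frac{n_0(n_0-1)}{n(n-1)}>1-\frac{\alpha-\beta}{2\alpha(1-\beta)}. \tag{1}$$

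The right-hand side is at least $1/2$, so (1) requires $n_0>n/\sqrt2$. They also leave open how to build the oracle with few qubits.

Classical results point to a trade-off based on the degree. At maximum degree $d$, local improvement of hyperplane rounding [8, 9] gains $\Omega(1/(d\log d))$ over $\alpha_{\rm GW}$, and this is nearly optimal [10]. At average degree $d$, a sample of $O(n/(d\varepsilon^2))$ vertices preserves the optimum up to a factor $1\pm\varepsilon$ [11]. Balancing the two on regular graphs suggests a margin of about $k/n$. A similar split by degree gives polynomial margins for Max-Cut with predictions [12]. We know of no published guarantee for a $k$-variable solver that is better than polynomial in $k/n$.

We replace the degree by the *threshold rank*, the number of eigenvalues that are large in absolute value. We prove that either classical rounding gains $\Omega(\eta^2)$, or the threshold rank of almost all of the graph is at most $n\exp(-\Omega(\log^2(1/\eta)))$. In the second case the problem fits on proportionally few qubits with almost no loss. This gives the margin $\exp(-O(\sqrt{\log(2n/k)}))$ on all weighted graphs. As in [7], the ratio of QAOA on the cost supplied to it is a hypothesis.

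Several ingredients are borrowed. Our rounding is a variant of those in [8–10, 13], and its analysis by odd moments follows [9, 14]. Rank arguments with tensor powers appear in [14, 15]. Algorithms for low threshold rank are well known [16, 17], and our sampling step is the empirical approximation of a zonoid [18], also used in [11]. The new part is the rank bound, Lemma 2.

Section 2 fixes notation. Section 3 describes the framework and proves its guarantee. Section 4 lists limitations and open questions.

## 2 Preliminaries

### 2.1 Max-Cut problem

Let $G=(V,E)$ have $n$ vertices, none isolated, and positive weights $w_{ij}$ summing to $1$. Let $\mu(i,j)=w_{ij}/2$ be the resulting distribution on ordered edges, with marginal $d_i=\sum_j\mu(i,j)$. We write $\mathbb E_i$ for expectation under $d$, and $\mathbb E_{j|i}$ for expectation over a neighbour of $i$. For $x\in[-1,1]^V$, put

$$\mathrm{cut}(x)=\mathbb E_\mu\frac{1-x_ix_j}{2}.$$

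Rounding the coordinates independently gives a cut with this expected value, so fractional outputs suffice. The optimum $\mathrm{OPT}$ lies in $[1/2,1]$.

The constant $\alpha_{\rm GW}$ is the minimum of $\frac{\theta/\pi}{(1-\cos\theta)/2}$ over $0<\theta\le\pi$. It is attained only at $\cos\theta\approx-0.689$ [2].

**The degree-4 relaxation.** A pseudo-expectation is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $4$ in $X_1,\dots,X_n$ such that, whenever $\deg h\le2$,

$$\tilde{\mathbb E}1=1,\qquad \tilde{\mathbb E}[X_i^2h]=\tilde{\mathbb E}h,\qquad \tilde{\mathbb E}h^2\ge0 .$$

Maximizing $\tilde{\mathbb E}\,\mathrm{cut}(X)$ is a semidefinite program of polynomial size, with value at least $\mathrm{OPT}$. As usual, we ignore exponentially small numerical errors.

Linear forms with inner product $\langle h,h'\rangle=\tilde{\mathbb E}[hh']$, taken modulo null forms, make up a Euclidean space $\mathcal H$. Let $v_i\in\mathcal H$ be the unit vector given by $X_i$. By Cauchy–Schwarz, $\tilde{\mathbb E}$ of a product of four elements of $\mathcal H$ is well defined, and

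$$\tilde{\mathbb E}[v_i^2hh']=\langle h,h'\rangle,\qquad \big|\tilde{\mathbb E}[v_av_bv_cv_e]\big|\le1 .$$

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|\cdot\|$ for the Hilbert–Schmidt norm of a linear map.

### 2.2 QAOA

Given a cost $C:\{\pm1\}^k\to\mathbb R_{\ge0}$, QAOA alternates the phase operator of $C$ with a layer of $X$-rotations and then measures a string $s$. It has *ratio* $\alpha$ on $C$ if $\mathbb E\,C(s)\ge\alpha\max C$. With optimal angles, the ratio tends to $1$ as the depth grows [1]. If $C$ is a constant plus two-body terms, each phase operator consists of at most $\binom k2$ CNOT–$R_z$–CNOT blocks and needs no ancillas.

## 3 Theoretical results

### 3.1 Framework description

Fix $\varepsilon\in(0,1/2]$ and a qubit budget $1\le k\le n$. Let $q$ be the least integer with $(4/5)^q\le\varepsilon/16$. For a large constant $K=K(\varepsilon)$, set

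$$\eta=\exp\big(-K\sqrt{\ln(2n/k)}\big),\qquad \lambda=\eta^{1/(2q+8)}.$$

**Step 1: compute the defect.** Solve the degree-4 relaxation. Call an edge *critical* if $\rho_{ij}:=-\langle v_i,v_j\rangle$ lies in $[0.68,0.70]$. For a critical edge, write

$$v_j=-\rho_{ij}v_i+\sigma_{ij}u_{ij},\qquad \sigma_{ij}=\sqrt{1-\rho_{ij}^2},$$

so that $u_{ij}$ is a unit vector orthogonal to $v_i$. For other edges put $u_{ij}=0$. The *defect* is $\Delta=\Delta_1+\Delta_2$, where

$$\Delta_1=\mu(\text{non-critical edges}),\qquad \Delta_2=\frac2\pi\,\mathbb E_i\,\mathbb E_{j|i}\mathbb E_{j'|i}\arcsin\langle u_{ij},u_{ij'}\rangle .$$

**Step 2: if $\Delta>\eta$, round classically.** Draw a standard Gaussian $g\in\mathcal H$ and let $f_i=\mathbb E_{j|i}\,\mathrm{sgn}\langle g,u_{ij}\rangle$, with $\mathrm{sgn}\,0=0$. For $\delta$ a small constant multiple of $\Delta$, output

$$y_i=\begin{cases}\mathrm{sgn}\langle g,v_i\rangle,&|\langle g,v_i\rangle|>\delta,\\ -f_i/2,&\text{otherwise.}\end{cases}$$

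**Step 3: otherwise, extract the large eigenvalues.** Let $\Sigma_i=\mathbb E_{j|i}\,u_{ij}u_{ij}^{T}$. Let $W_i$ project onto the eigenvectors of $\Sigma_i$ with eigenvalue above $\lambda$, and put $r_{ij}=|W_iu_{ij}|^2$. Call an edge *good* if it is critical and $r_{ij},r_{ji}\le1/4$.

Let $\nu$ be the restriction of $\mu$ to good edges, and define

$$(Ax)_i=d_i^{-1}\sum_j\nu(i,j)x_j .$$

This is a self-adjoint contraction on $L^2(d)$. Let $\phi_1,\dots,\phi_R$ be orthonormal eigenfunctions for all eigenvalues of absolute value at least $\varepsilon$. Let $\Lambda$ be the diagonal matrix of these eigenvalues, and put $b_i=(\phi_1(i),\dots,\phi_R(i))$.

**Step 4: run QAOA and decode.** Draw vertices $i_1,\dots,i_k$ independently from $d$. Define

$$m(x)=\mathbb E_i[x_ib_i],\qquad \hat m(s)=\frac1k\sum_{a=1}^ks_ab_{i_a},\qquad Q(m)=\frac{1-m^T\Lambda m}{2}.$$

Run QAOA on the $k$-qubit two-body cost

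$$C(s)=Q(\hat m(s))+3\varepsilon .$$

Given the outcome $s$, output a point $x(s)\in[-1,1]^V$ minimizing $|m(x)-\hat m(s)|$. This is a convex quadratic program.

All classical steps take polynomial time.

### 3.2 Performance analysis

**Theorem 1 (Approximation ratio).** *For every $\varepsilon\in(0,1/2]$ there are constants $K,K'$ such that the following holds for every weighted graph and every $1\le k\le n$. If QAOA has ratio $\alpha$ on the cost $C$ whenever that cost is nonnegative, then the expected cut is at least $\gamma\cdot\mathrm{OPT}$, where*

$$\gamma=\min\Big\{\alpha-13\varepsilon,\ \ \alpha_{\rm GW}+\exp\big(-K'\sqrt{\ln(2n/k)}\big)\Big\}.$$

For fixed $\alpha>\alpha_{\rm GW}$, taking $\varepsilon=(\alpha-\alpha_{\rm GW})/26$ gives the bound in the abstract. Equivalently, a small margin $\zeta$ needs only $\lceil n\exp(-\Omega(\log^2(1/\zeta)))\rceil$ qubits.

The proof uses three lemmas, one for each of Steps 2–4.

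**Lemma 1 (Gain of the classical branch).** *There are absolute constants $c_1,c_2>0$ such that, with $\delta=c_1\Delta$,*

$$\mathbb E\,\mathrm{cut}(y)\ge\alpha_{\rm GW}\mathrm{OPT}+c_2\Delta^2 .$$

*Proof.* Let $x_i=\mathrm{sgn}\langle g,v_i\rangle$, and let $I_i$ indicate the event $|\langle g,v_i\rangle|\le\delta$. For $\delta\le1$, the probability $P=\mathbb E I_i$ lies in $[\delta/2,\delta]$. Sheppard's formula for Gaussian signs gives $\Delta_2=\mathbb E_i\mathbb E_gf_i^2$, so $0\le\Delta\le2$.

If $v_i,v_j$ make an angle $\theta$, then $x$ cuts the edge with probability $\theta/\pi$. We compare the value of each edge under $y$ with its *target* $\alpha_{\rm GW}(1-\cos\theta)/2\le\theta/\pi$. The targets average to at least $\alpha_{\rm GW}\mathrm{OPT}$.

*Critical edges.* Put $e_i=y_i-x_i=-I_i(x_i+f_i/2)$. By symmetry, passing from $x$ to $y$ changes the total value of these edges by

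$$-\mathbb E_\mu\big[\mathbf 1_{\rm crit}\,(e_ix_j+\tfrac12e_ie_j)\big].$$

Suppose $I_i=1$. If also $I_j=1$ or $x_j\ne\mathrm{sgn}\langle g,u_{ij}\rangle$, then $|\langle g,u_{ij}\rangle|\le3\delta$. Since $u_{ij}\perp v_i$, this combination has probability $O(\delta^2)$. The expected change is therefore

$$\mathbb E_i\mathbb E_g\big[I_i(x_i+f_i/2)f_i\big]-O(\delta^2)=\frac P2\Delta_2-O(\delta^2).$$

Here we used that $f_i$ is independent of $\langle g,v_i\rangle$ and that $\mathbb E[I_ix_i]=0$.

*Non-critical edges.* There is an absolute $c_0>0$ such that the target of each such edge is at most $(1-c_0)\theta/\pi$. Its expected value under $y$ is at least $\theta/\pi-2P$. It is also at least $P/4$, because $I_i=1$ implies $|y_i|\le1/2$.

If $\theta/\pi\ge3P/c_0$, the first bound exceeds the target by at least $P$. Otherwise the target is at most $\theta^2/4=O(\delta^2)$, and the second bound exceeds it by $P/4-O(\delta^2)$.

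Summing over all edges gives $\mathbb E\,\mathrm{cut}(y)\ge\alpha_{\rm GW}\mathrm{OPT}+\delta\Delta/8-O(\delta^2)$. Now take $c_1$ small. ∎

**Lemma 2 (Small defect forces small rank).** *For every $\varepsilon$ there are $\eta_0,c_3>0$ such that, if $\Delta\le\eta\le\eta_0$, then the good edges have $\mu$-measure at least $1-\varepsilon$ and*

$$R\le n\exp\big(-c_3\ln^2(1/\eta)\big).$$

We prepare the proof with two propositions. The first shows that, seen from $i$, a large part of a typical neighbour $v_j$ is spread over many directions. It is the only place where degree 4 is used. For a good edge, define this part, and an auxiliary vector, by

$$\xi_{ij}=\sigma_{ij}(I-W_i)u_{ij},\qquad z_{ij}=v_j-\xi_{ij}+\tfrac12\xi_{ji}.$$

**Proposition 1 (Geometry of good edges).** *If $\Delta\le\eta$ and $\eta$ is small enough in terms of $\varepsilon$, then:*

*(a) the good edges have $\mu$-measure at least $1-\varepsilon$;*

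*(b) $\sum_j\nu(i,j)\,\xi_{ij}\xi_{ij}^T\preceq\lambda d_iI$ for every vertex $i$;*

*(c) every good edge satisfies $|z_{ij}|\le0.84$ and $|\langle v_i,v_j-\tfrac12z_{ij}\rangle|\ge0.43$.*

*Proof.* (a) The Taylor series of $\arcsin$ has a positive coefficient at every odd power, and

$$\mathbb E_{j|i}\mathbb E_{j'|i}\langle u_{ij},u_{ij'}\rangle^t=\big|\mathbb E_{j|i}u_{ij}^{\otimes t}\big|^2\ge0 .$$

Hence $\Delta_2\le\eta$ implies

$$\mathbb E_i\big|\mathbb E_{j|i}\,u_{ij}^{\otimes(2q+3)}\big|^2=O_q(\eta). \tag{2}$$

We next bound $r_{ij}$ by an odd polynomial in $u_{ij}$. Fix a critical edge and drop the subscripts $ij$. For every $h\in\mathcal H$,

$$0\le\tfrac12\tilde{\mathbb E}[(v_i+v_j)^2h^2]=\tilde{\mathbb E}[(1-\rho+\sigma v_iu)h^2].$$

Since $(1-\rho)/\sigma\le\sqrt{0.32/1.68}<\kappa:=1/\sqrt5$, we get $\tilde{\mathbb E}[(\kappa+v_iu)h^2]\ge0$.

Take $h=\kappa v_i-W_iu$, and put $\Theta=\tilde{\mathbb E}[v_i\,u\,(W_iu)^2]$. Both $u$ and $W_iu$ are orthogonal to $v_i$, so the inequality becomes $\kappa(\kappa^2+r)-2\kappa r+\Theta\ge0$. That is,

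$$r_{ij}-\tfrac15\le\sqrt5\,\Theta_{ij}. \tag{3}$$

This also holds for non-critical edges, where $r_{ij}=\Theta_{ij}=0$.

The product $r_{ij}^q\Theta_{ij}$ equals $\langle\Phi_i,u_{ij}^{\otimes(2q+3)}\rangle$. Here $\Phi_i$ is the tensor product of $q$ copies of $W_i$ with the trilinear form

$$(h,h',h'')\mapsto\tilde{\mathbb E}[v_i\,h\,(W_ih')(W_ih'')].$$

We bound $|\Phi_i|$. Since $\operatorname{tr}\Sigma_i\le1$, the range of $W_i$ has an orthonormal basis of at most $1/\lambda$ eigenvectors $e_a$, with eigenvalues $\lambda_a>\lambda$. In particular $\|W_i\|\le\lambda^{-1/2}$. Moreover,

$$e_a=\lambda_a^{-1}\mathbb E_{j|i}\big[\langle e_a,u_{ij}\rangle u_{ij}\big],\qquad \mathbb E_{j|i}|\langle e_a,u_{ij}\rangle|\le\sqrt{\lambda_a}.$$

Each $u_{ij}$ is a combination of $v_i,v_j$ whose coefficients have absolute sum at most $3$. So $e_a$ is a combination of the $v$'s whose coefficients have absolute sum at most $3/\sqrt\lambda$. By Cauchy–Schwarz,

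$$|\tilde{\mathbb E}[v_ihe_ae_b]|\le|h|\,\tilde{\mathbb E}[e_a^2e_b^2]^{1/2}\le9|h|/\lambda .$$

Summing squares over $a,b$ shows that the trilinear form has norm at most $9\lambda^{-2}$. Thus $|\Phi_i|\le9\lambda^{-2-q/2}=9\eta^{-1/4}$.

Multiply (3) by $r_{ij}^q$, average, and apply (2):

$$\mathbb E_\mu\big[r_{ij}^q(r_{ij}-\tfrac15)\big]\le O_q(\eta^{1/4}).$$

The integrand is always at least $-5^{-q-1}$, and it is at least $4^{-q}/20$ when $r_{ij}>1/4$. Therefore

$$\mu(r_{ij}>\tfrac14)\le4(4/5)^q+O_q(\eta^{1/4}).$$

The edges that are not good thus have measure at most $\eta+\varepsilon/2+O_q(\eta^{1/4})\le\varepsilon$.

(b) The sum is at most $d_i(I-W_i)\Sigma_i(I-W_i)\preceq\lambda d_iI$.

(c) On a good edge,

$$\xi_{ij}\perp v_i,\qquad \langle v_j,\xi_{ij}\rangle=|\xi_{ij}|^2=\sigma_{ij}^2(1-r_{ij})\in[0.38,0.54],$$

and likewise with $i,j$ exchanged. So $a_{ij}=v_j-\xi_{ij}$ has $|a_{ij}|^2\le0.62$ and $\langle a_{ij},v_i\rangle=-\rho_{ij}$. It follows that

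$$\langle a_{ij},\xi_{ji}\rangle=\langle a_{ij},v_i-a_{ji}\rangle\le-0.68+0.62=-0.06 .$$

Hence $|z_{ij}|^2\le0.62-0.06+0.54/4<0.84^2$. Finally,

$$\langle v_i,v_j-\tfrac12z_{ij}\rangle=-\tfrac12\rho_{ij}-\tfrac14|\xi_{ji}|^2\le-0.435. \qquad∎$$

The second proposition uses this geometry to increase dimension. A *field* $F$ assigns to each vertex a vector $F_i$ in a finite-dimensional Euclidean space $\mathcal F$. Its covariance is $\operatorname{Cov}F=\mathbb E_iF_iF_i^T$. A *test* is a family of linear maps $T_i$ from $\mathcal F$ to some Euclidean space, with $\mathbb E_i\|T_i\|^2\le1$. Define

$$\tau(F)=\sup_{T}\sum_{i,j}\nu(i,j)\,|T_iF_j| .$$

This measures how well a vertex can predict the field at its neighbours. By Cauchy–Schwarz,

$$\tau(F)^2\le\operatorname{tr}\operatorname{Cov}F. \tag{4}$$

**Proposition 2 (One tensor step).** *Assume (b) and (c). Let $F$ be a field with $\operatorname{tr}\operatorname{Cov}F\le1$ and $\operatorname{Cov}F\preceq\omega I$. Then there is a field $F'$ with*

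$$\operatorname{tr}\operatorname{Cov}F'\le1,\qquad \operatorname{Cov}F'\preceq\sqrt\lambda\,\omega I,\qquad \tau(F')\ge\frac{\tau(F)}{100}-2\lambda^{1/4}.$$

*Proof.* The field $F_i\otimes v_i$ has covariance of trace at most $1$. Let $\Pi$ project onto the eigenvectors of this covariance with eigenvalue above $\sqrt\lambda\,\omega$, so that $\operatorname{rank}\Pi\le1/(\sqrt\lambda\,\omega)$. Put

$$F'_i=(I-\Pi)(F_i\otimes v_i).$$

The first two claims are immediate.

For the third, take a test $T$ for $F$. Define a test $M$ for $F'$ by $M_i(f\otimes h)=\langle v_i,h\rangle T_if$, noting that $\|M_i\|=\|T_i\|$. Write $\Pi=(I+U)/2$, where $U$ is orthogonal. On a good edge, substituting $v_j=z_{ij}+\xi_{ij}-\frac12\xi_{ji}$ into $\Pi(F_j\otimes v_j)$ gives

$$\begin{aligned}M_iF'_j={}&\langle v_i,v_j-\tfrac12z_{ij}\rangle\,T_iF_j-\tfrac12M_iU(F_j\otimes z_{ij})\\&-M_i\Pi(F_j\otimes\xi_{ij})+\tfrac12M_i\Pi(F_j\otimes\xi_{ji}).\end{aligned} \tag{5}$$

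We estimate the $\nu$-weighted sum of the norms of each term.

*First term.* By (c), it contributes at least $0.43\sum\nu(i,j)|T_iF_j|$.

*Second term.* For a linear map $N$ on $\mathcal F\otimes\mathcal H$, define $N^\flat f=\sum_aN(f\otimes h_a)\otimes h_a$, where $(h_a)$ is an orthonormal basis of $\mathcal H$. Then

$$\|N^\flat\|=\|N\|,\qquad |N(f\otimes z)|\le|z|\,|N^\flat f| .$$

So $(M_iU)^\flat$ is a test for $F$. By (c), this term contributes at most $0.42\,\tau(F)$.

*Third term.* The map $\xi\mapsto\|M_i\Pi(\,\cdot\otimes\xi)\|^2$ is a positive semidefinite quadratic form of trace at most $\|M_i\|^2$. By (b),

$$\sum_{i,j}\nu(i,j)\,\|M_i\Pi(\,\cdot\otimes\xi_{ij})\|^2\le\lambda .$$

Since $\sum\nu(i,j)|F_j|^2\le1$, Cauchy–Schwarz bounds the contribution by $\sqrt\lambda$.

*Fourth term.* Apply (b) at the vertex $j$ and use the symmetry of $\nu$:

$$\sum_{i,j}\nu(i,j)\,F_jF_j^T\otimes\xi_{ji}\xi_{ji}^T\preceq\lambda\,\operatorname{Cov}F\otimes I\preceq\lambda\omega I .$$

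Hence $\sum\nu(i,j)|\Pi(F_j\otimes\xi_{ji})|^2\le\lambda\omega\operatorname{rank}\Pi\le\sqrt\lambda$. By Cauchy–Schwarz, the contribution is at most $\lambda^{1/4}/2$.

The triangle inequality in (5) now gives

$$\tau(F')\ge0.43\sum_{i,j}\nu(i,j)|T_iF_j|-0.42\,\tau(F)-2\lambda^{1/4}.$$

Take the supremum over $T$. ∎

*Proof (of Lemma 2).* The first claim is Proposition 1(a). For the second, assume $R\ge1$ and start from the field $F^{(0)}_i=b_i/\sqrt R$, whose covariance is $I/R$. The test $T_i=b_i^T\,\mathrm{sgn}(\Lambda)/\sqrt R$ shows that

$$\tau(F^{(0)})\ge\frac1R\sum_a|\Lambda_{aa}|\ge\varepsilon .$$

Applying Proposition 2 $t$ times yields a field with

$$\operatorname{Cov}F^{(t)}\preceq\frac{\lambda^{t/2}}{R}I,\qquad \tau(F^{(t)})\ge100^{-t}\varepsilon-3\lambda^{1/4}.$$

Choose $t=\lfloor\log_{100}(\varepsilon/(4\lambda^{1/4}))\rfloor$, so that $\tau(F^{(t)})\ge\lambda^{1/4}$. There are only $n$ vertices, so $\operatorname{Cov}F^{(t)}$ has rank at most $n$. By (4),

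$$\lambda^{1/2}\le\operatorname{tr}\operatorname{Cov}F^{(t)}\le\frac{n\lambda^{t/2}}{R}.$$

Thus $R\le n\lambda^{(t-1)/2}$. For small $\eta$ we have $t-1=\Omega(\ln(1/\lambda))$, and $\ln(1/\lambda)=\ln(1/\eta)/(2q+8)$. The bound follows. ∎

It remains to show that small rank lets $k$ spins stand in for the whole graph.

**Lemma 3 (Compression).** *Suppose the good edges have measure at least $1-\varepsilon$ and $R\le\varepsilon^4k/25$. With probability at least $1-\varepsilon$ over the sample, $\max C\ge\mathrm{OPT}$, and every $s\in\{\pm1\}^k$ satisfies*

$$\mathrm{cut}(x(s))\le C(s)\le\mathrm{cut}(x(s))+6\varepsilon .$$

*In particular, $C$ is then nonnegative.*

*Proof.* Let $x\in[-1,1]^V$. Bessel's inequality gives $|m(x)|\le1$. Discarding the edges that are not good changes $\mathbb E_\mu x_ix_j$ by at most $\varepsilon$. Discarding the small eigenvalues of $A$ changes it by at most another $\varepsilon$. Hence

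$$|\mathrm{cut}(x)-Q(m(x))|\le\varepsilon. \tag{6}$$

The convex set $\{m(x):x\in[-1,1]^V\}$ has support function $h\mapsto\mathbb E_i|\langle h,b_i\rangle|$. So every $\hat m(s)$ lies within distance

$$D=\sup_{|h|\le1}\Big(\frac1k\sum_a|\langle h,b_{i_a}\rangle|-\mathbb E_i|\langle h,b_i\rangle|\Big)$$

of that set. Let $\chi_1,\dots,\chi_k$ be independent uniform signs. Symmetrization, followed by the contraction inequality for the 1-Lipschitz function $|\cdot|$ [19, Lemma 6.3 and Theorem 4.12], gives

$$\mathbb ED\le4\,\mathbb E\Big|\frac1k\sum_a\chi_ab_{i_a}\Big|\le4\sqrt{R/k},$$

since $\mathbb E_i|b_i|^2=R$.

Let $x^*$ be an optimal cut and put $s^*_a=x^*_{i_a}$. Then $D'=|\hat m(s^*)-m(x^*)|$ has $\mathbb ED'\le\sqrt{R/k}$. By Markov's inequality, $D+D'\le\varepsilon$ with probability at least $1-\varepsilon$. Assume this event.

If $|m|\le1$ and $|m-m'|\le\varepsilon$, then $|Q(m)-Q(m')|\le2\varepsilon$. Together with (6), this gives

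$$|Q(\hat m(s))-\mathrm{cut}(x(s))|\le3\varepsilon\ \text{ for all }s,\qquad Q(\hat m(s^*))\ge\mathrm{OPT}-3\varepsilon .$$

Adding $3\varepsilon$ proves both claims. ∎

*Proof (of Theorem 1).* Choose $K$ so large that $\exp(-K\sqrt{\ln2})\le\eta_0$ and $2^{-c_3K^2}\le\varepsilon^4/25$. Then $\eta\le\eta_0$ for all $k\le n$.

If $\Delta>\eta$, Lemma 1 and $\mathrm{OPT}\le1$ give ratio at least $\alpha_{\rm GW}+c_2\eta^2$. This has the stated form for a suitable $K'$.

If $\Delta\le\eta$, Lemma 2 gives

$$R\le n(k/2n)^{c_3K^2}\le k\,2^{-c_3K^2}\le\varepsilon^4k/25 .$$

By Lemma 3 and $\mathrm{OPT}\ge1/2$, the expected cut is at least

$$(1-\varepsilon)(\alpha\,\mathrm{OPT}-6\varepsilon)\ge(\alpha-13\varepsilon)\,\mathrm{OPT}. \qquad∎$$

The argument also has two purely classical consequences.

**Corollary 1.** *On every weighted graph, Max-Cut can be approximated in expectation within*

*(a) $\alpha_{\rm GW}+\exp(-O(\sqrt{\log(2n/k)}))$ in time $2^k\,\mathrm{poly}(n)$;*

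*(b) $\alpha_{\rm GW}+\exp(-O(\sqrt{\log n}))$ in polynomial time.*

*Proof.* For (a), replace QAOA by exhaustive search, so that $\alpha=1$, and take $\varepsilon=1/200$. For (b), put $k=1$ in (a). ∎

So the quantum call improves the order of the exponent when $\log(n/k)=o(\log n)$. This includes every fixed fraction of the qubits, where Theorem 1 gives a constant margin.

**The easy case: few qubits saved.** The constants in Theorem 1 are large. When only a small fraction of the qubits is to be saved, an elementary oracle in the framework of [7] gives an explicit bound.

Let $G$ be unweighted. Choose a uniformly random set $V_1$ of $n_1$ vertices, and let $V_0$ be the rest. Given a colouring $s_0$ of $V_0$, give each vertex of $V_1$ the colour that cuts more of its edges to $V_0$. Let the cost of $s_0$ be the weight cut in this way, ignoring edges inside $V_1$. Each vertex's contribution can be counted, turned into a phase and uncomputed with $O(\log n)$ reusable ancillas.

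The decoded cut is at least the cost. The maximum cost is at least $\mathrm{OPT}$ minus the weight of the edges of a fixed optimal cut that lie inside $V_1$. Averaging over $V_1$ gives

$$\gamma\ge\alpha\Big(1-\frac{n_1(n_1-1)}{n(n-1)}\Big).$$

At $\alpha=0.95$ and large $n$, this stays above $\alpha_{\rm GW}$ while saving 27% of the qubits. Condition (1) allows about 17%, even if an oracle with $\beta=\alpha_{\rm GW}$ is granted.

## 4 Conclusion

One QAOA call on any fixed fraction of the qubits preserves a constant advantage over Goemans–Williamson, and the advantage decays more slowly than any power of that fraction. The circuit uses only two-body phases and needs no classical oracle.

The guarantee is conditional on the ratio $\alpha$, and we do not bound the depth needed to attain it. The cost $C$ is in general dense and has couplings of both signs, so the hypothesis concerns an Ising instance rather than a Max-Cut instance. The result is asymptotic, and we report no experiments.

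We leave open whether the square root in the exponent is optimal, whether $C$ can be replaced by a Max-Cut instance with nonnegative weights, and whether $n^{1-c}$ qubits suffice for a constant margin.
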